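\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W_2}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dS}{\,\mathrm d\mathcal H^2}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} \emph{#2}}

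\title{Sedimentation with Very Small Inertia:\\ A Short Proof of the Transport-Stokes Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of H\"ofer and Schubert that $N$ rigid spheres with vanishing inertia, settling in a Stokes flow, follow the transport-Stokes equation as $N\to\infty$. The hypotheses are unchanged, the particles may rotate, and all the estimates of the theorem are recovered.

The proof rests on one static estimate: the spheres act like point forces up to an error of order $N^{-1/2}$, uniformly over the particles. This follows from the single-layer representation of the flow and a bound on the tractions by the energy. The error is dominated by both the minimal distance and the discretization error, so it never has to be differentiated. As a result we need neither the method of reflections, nor estimates for derivatives of the resistance matrix, nor a separate argument for rotations.
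\end{abstract}

\tableofcontents

\section{Introduction}

A cloud of small heavy particles in a viscous fluid falls faster than a single particle would, because each particle is carried along by the flow that the others create. On large scales this collective motion is described by a transport equation coupled to the Stokes equations. H\"ofer and Schubert \cite{HS25a} derived this description from Newton's laws for particles of small but nonzero inertia. Our purpose is to give a simpler proof of their theorem.

The particles are the closed balls $B_i$ of radius $R$ with centres $X_i\in\R^3$, $1\le i\le N$. They have velocities $V_i$ and angular velocities $\Omega_i$, which determine the fluid velocity $u_N\in\dot H^1(\R^3)=\{u\in L^6:\nabla u\in L^2\}$ through
\begin{equation}\label{eq:stokes}
\left\{\begin{aligned}
&-\Delta u_N+\nabla p_N=0,\quad \dv u_N=0&&\text{in }\R^3\setminus\textstyle\bigcup_iB_i,\\
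&u_N(x)=V_i+\Omega_i\times(x-X_i)&&\text{in }B_i.
\end{aligned}\right.
\end{equation}
Let $\sigma[u]=\nabla u+(\nabla u)^T-p\Id$ be the stress, $n$ the normal pointing into the fluid, and $g$ the unit vector in the direction of gravity. In dimensionless variables the equations of motion are
\begin{align}
\dot X_i=V_i,\qquad \dot V_i&=\lambda_N\Big(g+N\int_{\partial B_i}\sigma[u_N]n\dS\Big),\label{eq:newton}\\
\frac25R^2\dot\Omega_i&=\lambda_NN\int_{\partial B_i}(x-X_i)\times\sigma[u_N]n\dS.\label{eq:euler}
\end{align}
We are interested in the regime where $\gamma_N:=NR$ is of order one and the inertia $1/\lambda_N$ tends to zero. The macroscopic model is then the transport-Stokes equation
\begin{equation}\label{eq:TS}
\left\{\begin{aligned}
&\partial_t\rho_*+\Big(u_*+\frac g{6\pi\gamma_N}\Big)\cdot\nabla\rho_*=0,\qquad\rho_*(0)=\rho^0,\\
&-\Delta u_*+\nabla p_*=\rho_*g,\qquad\dv u_*=0.
\end{aligned}\right.
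\end{equation}

\subsection{Previous results}

\subsubsection*{Mean-field results}

For particles without inertia, Jabin and Otto \cite{JO04} identified the dilute regime, and \eqref{eq:TS} was derived by H\"ofer \cite{Hof18a} and Mecherbet \cite{Mec19}; see also \cite{HS21}. These works approximate the flow by the method of reflections. Comparing particles with a continuum along a transported coupling goes back to Dobrushin \cite{Dob79}. Hauray \cite{Hau09} extended this to singular kernels by propagating the minimal distance together with the Wasserstein distance.

The theorem for \eqref{eq:stokes}--\eqref{eq:euler} is \cite[Theorem 1.1]{HS25a}, and we know of no other proof of it. The Vlasov-Stokes equation was subsequently derived, perturbatively in \cite{HS23} and for monokinetic data and short times in \cite{HMS25}. Both papers import fluid estimates from \cite{HS25a}. In \cite{HMS25} these estimates are already used under a bound on the single sum $S$ of \eqref{eq:S} below, with an error of order $N^{-1/2}$, and distances are controlled pair by pair. We do the same. Hauray's method is developed further for binary first-order systems in \cite{HS25b}.

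\subsubsection*{Related tools}

The single-layer representation of a Stokes flow, its average over a sphere (Fax\'en's law), and the approximation of spheres by point forces are classical; see \cite{KK91}. The Riccati equation behind Section~\ref{sec:dist}, with its threshold $1/4$, is familiar from the study of caustics in aerosols \cite{MPB21}. Conditions of the same type are used for the characteristics of Vlasov equations with large friction in \cite{Jab00,Hof18b}.

\subsection{Statement of the main result}

As long as the balls are disjoint, \eqref{eq:stokes}--\eqref{eq:euler} is an ordinary differential equation with locally Lipschitz right-hand side. As in \cite{HS25a} we take this standard fact for granted, and consider the maximal solution with data $(X^0,V^0,\Omega^0)$. We set
\[
\rho_N=\frac1N\sum_i\delta_{X_i},\qquad f_N=\frac1N\sum_i\delta_{X_i}\otimes\delta_{V_i},\qquad d_{ij}=|X_i-X_j|,\qquad\dmin=\min_{i\ne j}d_{ij}.
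\]
For $N$-tuples of vectors or numbers we use the normalized scalar product and the norms
\[
\langle G,H\rangle=\frac1N\sum_iG_i\cdot H_i,\qquad\|G\|=\langle G,G\rangle^{1/2},\qquad|G|_\infty=\max_i|G_i|.
\]
Let $\rho^0\in L^q(\R^3)$ be a probability density, where $3<q\le\infty$, and let $q'$ be the dual exponent. With $\W$ the $2$-Wasserstein distance, put $\eta_0=\W(\rho_N(0),\rho^0)$. The hypotheses are those of \cite{HS25a}: for constants $C_\gamma,C_V$ independent of $N$,
\begin{align}
&C_\gamma^{-1}\le\gamma_N\le C_\gamma,\tag{H1}\label{H1}\\
&\eps_N:=\Big(\eta_0+\frac1{\lambda_N}\Big)^{\frac1{3+2q'}}\Big(1+\frac1{N^{1/3}\dmin(0)}\Big)\to0\quad\text{as }N\to\infty,\tag{H2}\label{H2}\\
&|V_i^0-V_j^0|\le3\pi\gamma_N\lambda_N|X_i^0-X_j^0|\quad\text{for all }i,j,\tag{H3}\label{H3}\\
&\|V^0\|^2+R^2\|\Omega^0\|^2+\lambda_N^{-1}|V^0|_\infty\le C_V.\tag{H4}\label{H4}
\end{align}
For given positions, the \emph{inertialess velocities} $(\tilde V,\tilde\Omega)$ are the unique velocities for which the solution $v$ of \eqref{eq:stokes} satisfies
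\begin{equation}\label{eq:inertialess}
-N\int_{\partial B_i}\sigma[v]n\dS=g,\qquad\int_{\partial B_i}(x-X_i)\times\sigma[v]n\dS=0\qquad\text{for all }i.
\end{equation}
The quantity $\zeta_0=\|V-\tilde V\|(0)$ measures how far the data are from being well prepared.

\begin{thm}\label{thm:main}
Assume \eqref{H1}--\eqref{H4} and let $(\rho_*,u_*)$ be the solution of \eqref{eq:TS}. There is a constant $C$, depending only on $C_\gamma$, $C_V$, $q$ and $\|\rho^0\|_{L^q}$, with the following property. For each $T\ge0$ there is $N_0$ such that for $N\ge N_0$ no collision occurs in $[0,T]$, and for all $t\le T$ and $i\ne j$,
\begin{gather}
\W(\rho_N(t),\rho_*(t))\le C\Big(\eta_0+\frac1{\lambda_N}\Big)e^{Ct},\label{main1}\\
\W(\rho_N(t),\rho_*(t))\le\Big(\eta_0+C\min\Big\{\frac1{\lambda_N},t\Big\}(\zeta_0+t)\Big)e^{Ct},\label{main2}\\
C^{-1}e^{-Ct}d_{ij}(0)\le d_{ij}(t)\le Ce^{Ct}d_{ij}(0).\label{main3}
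\end{gather}
In addition, for all $t\le T$ and every ball $Q\subset\R^3$ of radius one,
\begin{multline}\label{main4}
\W\big(f_N(t),\rho_*(t)\otimes\delta_{u_*(t)+g/(6\pi\gamma_N)}\big)+\|u_N(t)-u_*(t)\|_{L^2(Q)}\\
\le C\Big(\eta_0+\zeta_0e^{-\lambda_Nt/C}+\frac1{\lambda_N}\Big)e^{Ct}.
\end{multline}
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{HS25a}. There, $\zeta_0$ is replaced by the larger quantity $\|(V-\tilde V,R^2(\Omega-\tilde\Omega))\|(0)$, the bracket in \eqref{main2} has an extra term $CRt$, and \eqref{main3} is stated as a lower bound for $\dmin$.
\item No lemma of \cite{HS25a} or its sequels is used, nor any other estimate for many-particle Stokes flows. Besides the solvability of the two evolution problems and textbook facts, we quote Stokes' formula \eqref{eq:drag} for one sphere and the classical estimates \eqref{eq:necas} and \eqref{eq:cattabriga} on one fixed shell.
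\end{enumerate}
\end{rem}

\subsection{Elements of the proof and outline of the paper}

We keep the overall plan of \cite{HS25a}. A modulated energy controls the velocities, a form of Stokes' law controls the distances, and a buckling argument in $\W$ closes the estimates. The simplification lies in how these steps are carried out.

\medskip
\emph{Reduction to point forces.} Let $F_i$ be $N$ times the force that particle $i$ exerts on the fluid, and let $\Phi$ be the Oseen tensor. While the kinetic energy and the sums $N^{-1}\sum_{j\ne i}d_{ij}^{-2}$ are bounded, Proposition~\ref{prop:static} gives
\begin{equation}\label{eq:idea}
V_i=\frac{F_i}{6\pi\gamma_N}+\frac1N\sum_{j\ne i}\Phi(X_i-X_j)F_j+r_i,\qquad|r|_\infty\le CN^{-1/2}.
\end{equation}
To prove it, we bound the traction on each sphere by the Dirichlet energy nearby and move the traction to the centre. Rotations enter only through the energy. This bound on $r$ is enough for two reasons. Since $N^{-1/2}\le C\eta_0$, the remainder is absorbed by the initial error. Since $N^{-1/2}\le C\dmin$, it automatically satisfies the Lipschitz bound $|r_i-r_j|\le Cd_{ij}$. Thus \eqref{eq:idea} replaces the force representation and the duality estimates of \cite[Section 5]{HS25a}.

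\medskip
\emph{Modulated energy argument.} In \cite{HS25a}, $V$ is compared with $\tilde V$. This requires the derivative of the inverse resistance matrix with respect to the positions, which is estimated by differentiating the series of reflections \cite[Section 4 and Appendix C]{HS25a}. We compare $V$ with the explicit velocity obtained by putting $F_j=g$ and $r=0$ in \eqref{eq:idea}. Its time derivative is bounded by the same lemma that gives stability in $\W$.

\medskip
\emph{Singular sums and particle distances.} We bound the singular sums by counting the particles in a ball with Chebyshev's inequality. This also shows that close neighbours contribute little to the sums. A Riccati inequality for $|V_i-V_j|/d_{ij}$ then controls every distance, including during the initial layer.

\medskip
Section~\ref{sec:hauray} contains the two mean-field estimates. In Section~\ref{sec:main} we state the static estimate and the bound on the distances, and deduce the theorem. Sections~\ref{sec:static} and~\ref{sec:dist} prove these two statements.

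\section{Two estimates for Hauray's method in the \texorpdfstring{$2$}{2}-Wasserstein distance}\label{sec:hauray}

We write $a\ls b$ for $a\le Cb$, and $a\sim b$ for $a\ls b\ls a$. Unless stated otherwise, the positive constants $c,C$ depend only on $C_\gamma$, $C_V$, $q$ and $\|\rho^0\|_{L^q}$. The open ball with centre $x$ and radius $s$ is $B(x,s)$. The Oseen tensor is
\[
\Phi(x)=\frac1{8\pi}\Big(\frac{\Id}{|x|}+\frac{x\otimes x}{|x|^3}\Big).
\]
As a function of $z=x/|x|^2$ it equals $(|z|\Id+z\otimes z/|z|)/(8\pi)$, which is globally Lipschitz. Hence
\begin{equation}\label{eq:kernel}
|\Phi(x)-\Phi(y)|\ls\Big|\frac x{|x|^2}-\frac y{|y|^2}\Big|=\frac{|x-y|}{|x||y|}\qquad\text{for }x,y\ne0.
\end{equation}
We agree that $\Phi(x)$ and $|x|^{-2}$ are zero at $x=0$. Then \eqref{eq:kernel} and $|\Phi(x)|\ls|x|^{-1}$ give
\begin{equation}\label{eq:kernel2}
|\Phi(x)-\Phi(y)|\ls|x-y|\big(|x|^{-2}+|y|^{-2}\big)\qquad\text{for all }x,y\in\R^3.
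\end{equation}

The first lemma is the stability estimate of \cite{Hau09}, in the $L^2$ form in which it is used in \cite{HS25a}.

\begin{lem}\label{lem:stability}
Let $\mu$ be a probability measure on a set of labels $a$, and let $a\mapsto X^a$ and $a\mapsto Y^a$ be measurable maps into $\R^3$. Suppose that
\[
k(a,b):=|X^a-X^b|^{-2}+|Y^a-Y^b|^{-2}\qquad\text{satisfies}\qquad\sup_a\int k(a,b)\dd\mu(b)\le M.
\]
Then the velocity $\mathcal U[X]^a:=\int\Phi(X^a-X^b)g\dd\mu(b)$ obeys
\[
\|\mathcal U[X]-\mathcal U[Y]\|_{L^2(\mu)}\ls M\|X-Y\|_{L^2(\mu)}.
\]
\end{lem}

\begin{proof}
Put $h(a)=|X^a-Y^a|$. By \eqref{eq:kernel2} and the Cauchy-Schwarz inequality,
\[
|\mathcal U[X]^a-\mathcal U[Y]^a|^2\ls\Big(\int k(a,b)\big(h(a)+h(b)\big)\dd\mu(b)\Big)^2\ls M\int k(a,b)\big(h(a)^2+h(b)^2\big)\dd\mu(b).
\]
Integrate in $a$ and use the symmetry of $k$.
\end{proof}

The second lemma supplies the bound $M$. Its main assertion \eqref{eq:sums} is a localized version of the case of \cite[Lemma 2.4]{HS25a} that matters here.

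\begin{lem}\label{lem:sums}
Let $\rho$ be a probability density with $\|\rho\|_{L^q}\le\|\rho^0\|_{L^q}$, and let $X_1,\dots,X_N$ be distinct points with $\eta:=\W(\rho_N,\rho)<\infty$. Then
\begin{equation}\label{eq:basic}
\sup_x\int\frac{\rho(y)}{|x-y|^2}\dd y\ls1,\qquad\eta\gs N^{-1/3},
\end{equation}
and for all $\delta>0$ and all $i$,
\begin{equation}\label{eq:sums}
\frac1N\sum_{j:\,0<d_{ij}\le\delta}\frac1{d_{ij}^2}\ls\delta^{1-3/q}+\omega^2,\qquad\text{where}\quad\omega:=\frac{\eta^{1/(3+2q')}}{N^{1/3}\dmin}.
\end{equation}
\end{lem}

\begin{proof}
The first bound in \eqref{eq:basic} follows from H\"older's inequality on $B(x,1)$, since $2q'<3$. H\"older's inequality also gives $\rho(E)\ls|E|^{1/q'}$ for measurable $E$. For small $c$, the balls $B(X_i,cN^{-1/3})$ therefore carry at most half of the mass of $\rho$ in total. The other half must be moved by at least $cN^{-1/3}$, which proves the second bound.

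Fix $i$ and let $\nu(s)=N^{-1}\#\{j:0<d_{ij}\le s\}$. An optimal plan either sends the mass of these particles into $B(X_i,2s)$ or moves it by at least $s$. Thus
\[
\nu(s)\le\rho(B(X_i,2s))+\eta^2s^{-2}\ls s^{3/q'}+\eta^2s^{-2}.
\]
The last two terms are equal at $s=\ell:=\eta^{2q'/(3+2q')}$. As $\nu$ is nondecreasing, we get $\nu(s)\ls\max\{s,\ell\}^{3/q'}$. Moreover $\nu(s)=0$ for $s<\dmin$, and the balls $B(X_j,\dmin/2)$ are disjoint, so that $\nu(s)\le27s^3/(N\dmin^3)$. Together,
\[
\nu(s)\ls s^{3/q'}+\min\Big\{\ell^{3/q'},\frac{s^3}{N\dmin^3}\Big\}.
\]
Since $d^{-2}=2\int_d^\infty s^{-3}\dd s$, the left-hand side of \eqref{eq:sums} equals
\begin{align*}
2\int_0^\infty\nu(\min\{s,\delta\})\frac{\dd s}{s^3}
&\ls\int_0^\infty\min\{s,\delta\}^{3/q'}\frac{\dd s}{s^3}+\int_0^\infty\min\Big\{\ell^{3/q'},\frac{s^3}{N\dmin^3}\Big\}\frac{\dd s}{s^3}\\
&\ls\delta^{3/q'-2}+\frac{\ell^{1/q'}}{N^{2/3}\dmin^2}.
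\end{align*}
Here we used $3/q'-2=1-3/q>0$. The last term is $\omega^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Notation}

From now on $\lambda=\lambda_N$, $\gamma=\gamma_N$ and $\bar g=(g,\dots,g)$. Note that \eqref{H2} implies $\lambda\to\infty$.

\begin{itemize}
\item For distinct points $X=(X_1,\dots,X_N)$ we put
\begin{equation}\label{eq:S}
S(X)=\max_i\frac1N\sum_{j\ne i}\frac1{d_{ij}^2}.
\end{equation}
Keeping one term of the sum gives the first of the following bounds, and the Cauchy-Schwarz inequality gives the second:
\begin{equation}\label{eq:CS}
\dmin\ge(NS)^{-1/2},\qquad\max_i\frac1N\sum_{j\ne i}\frac{|G_j|}{d_{ij}}\le S^{1/2}\|G\|.
\end{equation}

\item The \emph{point-force matrix} $A=A(X)$ is the symmetric operator on $(\R^3)^N$ given by
\[
(AG)_i=\frac{G_i}{6\pi\gamma}+\frac1N\sum_{j\ne i}\Phi(X_i-X_j)G_j.
\]

\item If $u$ solves \eqref{eq:stokes} with velocities $(V,\Omega)$, we set
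\[
F_i=-N\int_{\partial B_i}\sigma[u]n\dS,\qquad\E=\Big(\|V\|^2+\frac25R^2\|\Omega\|^2\Big)^{1/2}.
\]
Then \eqref{eq:newton} reads $\dot V=\lambda(\bar g-F)$. The symmetric gradient of $u$ vanishes in the particles, so integration by parts gives, for all divergence-free $\varphi\in\dot H^1(\R^3)$,
\begin{equation}\label{eq:weak}
\int_{\R^3}\nabla u:\nabla\varphi\dd x=\int_{\R^3}\big(\nabla u+(\nabla u)^T\big):\nabla\varphi\dd x=-\sum_j\int_{\partial B_j}\varphi\cdot\sigma[u]n\dS.
\end{equation}

\item For a probability density $\rho^0\in L^q$ with $q\ge3$, equation \eqref{eq:TS} has a unique global solution, and $\rho_*(t)$ is the push-forward of $\rho^0$ under the volume-preserving flow $Y(t,\cdot)$ of $u_*+g/(6\pi\gamma)$. This is \cite[Theorem 2.1]{MS24}, after a translation that removes the constant drift. In particular $\|\rho_*(t)\|_{L^q}=\|\rho^0\|_{L^q}$. By \eqref{eq:kernel2} and \eqref{eq:basic}, the field $u_*=\Phi g*\rho_*$ is bounded and Lipschitz in $x$, uniformly in $t$.

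\item We let $\eta(t)=\W(\rho_N(t),\rho_*(t))$ and define $\omega(t)$ from $\eta(t)$ and $\dmin(t)$ as in \eqref{eq:sums}. Both functions are continuous. A time $T$ is called \emph{admissible} if the solution exists without collision on $[0,T]$ and
\begin{equation}\label{eq:admissible}
\omega(t)^2\le\eps_N\qquad\text{for all }t\in[0,T].
\end{equation}
We always take $N$ so large that $\eps_N<1$. Then \eqref{eq:sums} with $\delta=1$ shows that, for a constant $K\ls1$ and every admissible $T$,
\begin{equation}\label{eq:K}
S(X(t))\le K\qquad\text{for all }t\in[0,T].
\end{equation}
\end{itemize}

In all statements about admissible times, neither the constants nor the meaning of ``$N$ large'' depend on $T$.

\subsection{Uniform estimates on the matrix \texorpdfstring{$A$}{A} and the particle distances}

The next proposition holds all the information about \eqref{eq:stokes} that we need beyond \eqref{eq:weak}. It concerns a fixed configuration and is proved in Section~\ref{sec:static}.

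\begin{prop}\label{prop:static}
Assume \eqref{H1} and $S(X)\le K$. If $N$ is large, then $\dmin\ge4R$ and the following statements hold. The constants and the threshold for $N$ depend only on $K$ and $C_\gamma$.
\begin{enumerate}[(i)]
\item For arbitrary $(V,\Omega)$, the solution $u$ of \eqref{eq:stokes} satisfies
\begin{gather}
\|F\|\ls\|\nabla u\|_{L^2(\R^3)}\sim\E,\label{eq:equiv}\\
|V-AF|_\infty+\Big\|u-\frac1N\sum_j\Phi(\cdot-X_j)F_j\Big\|_{L^2(\R^3)}\ls N^{-1/2}\E.\label{eq:point}
\end{gather}
\item For all $G\in(\R^3)^N$ we have $\langle G,AG\rangle\sim\|G\|^2$.
\item The inertialess velocities satisfy $\|\tilde V\|\ls1$ and $|\tilde V-A\bar g|_\infty\ls N^{-1/2}$.
\end{enumerate}
\end{prop}

The second ingredient is proved in Section~\ref{sec:dist}, using Propositions~\ref{prop:static} and~\ref{prop:energy}.

\begin{prop}\label{prop:dist}
Assume \eqref{H1}--\eqref{H4}. If $N$ is large and $T$ is admissible, then \eqref{main3} holds on $[0,T]$.
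\end{prop}

\subsection{Modulated energy argument}

Along the solution we consider
\[
r=V-AF,\qquad w=V-A\bar g.
\]

\begin{prop}\label{prop:energy}
Assume \eqref{H1}, \eqref{H2} and \eqref{H4}. If $N$ is large and $T$ is admissible, then on $[0,T]$
\begin{gather}
\E+\|F\|\ls1,\qquad|r|_\infty\ls N^{-1/2},\label{eq:apriori}\\
\|w\|+\|F-\bar g\|\ls\zeta_0e^{-c\lambda t}+\min\{\lambda^{-1},t\}+\eta_0.\label{eq:relax}
\end{gather}
\end{prop}

\begin{proof}
Proposition~\ref{prop:static} applies on $[0,T]$ by \eqref{eq:K}. From \eqref{eq:newton}, \eqref{eq:euler}, identity \eqref{eq:weak} with $\varphi=u_N$, and \eqref{eq:equiv} we obtain
\[
\frac12\ddt\E^2=\lambda\big(\langle\bar g,V\rangle-\|\nabla u_N\|_{L^2}^2\big)\le\lambda\E(1-c\E).
\]
Hence $\E\le\max\{\E(0),1/c\}\ls1$ by \eqref{H4}. The rest of \eqref{eq:apriori} follows from \eqref{eq:equiv} and \eqref{eq:point}.

By Proposition~\ref{prop:static}(ii), the eigenvalues of $A^{-1}$ lie in an interval $[c,C]$. The definitions of $r$ and $w$ give
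\begin{equation}\label{eq:w}
F-\bar g=A^{-1}(w-r),\qquad\dot w=-\lambda A^{-1}(w-r)-\ddt(A\bar g).
\end{equation}
Lemma~\ref{lem:stability}, with the uniform measure on $\{1,\dots,N\}$, yields $\|A(X(t))\bar g-A(X(s))\bar g\|\ls\|X(t)-X(s)\|$. Therefore $\|\ddt(A\bar g)\|\ls\|V\|\ls1$, and
\[
\frac12\ddt\|w\|^2\le-c\lambda\|w\|^2+C\big(\lambda N^{-1/2}+1\big)\|w\|.
\]
Since $\int_0^te^{-c\lambda s}\dd s\ls\min\{\lambda^{-1},t\}$, integration gives
\[
\|w(t)\|\le\|w(0)\|e^{-c\lambda t}+CN^{-1/2}+C\min\{\lambda^{-1},t\}.
\]
Now $\|w(0)\|\le\zeta_0+CN^{-1/2}$ by Proposition~\ref{prop:static}(iii), and $N^{-1/2}\ls\eta_0$ by \eqref{eq:basic}. This proves \eqref{eq:relax} for $w$. The bound for $F-\bar g$ follows from \eqref{eq:w}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

In Steps 1 and 2 we prove the estimates on $[0,T]$ for admissible $T$. Step 3 shows that any fixed $T$ is admissible once $N$ is large.

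\step{1}{The Wasserstein distances.}
We view an optimal plan between $\rho_N(0)$ and $\rho^0$ as a probability measure $\mu$ on the labels $a=(i,y)\in\{1,\dots,N\}\times\R^3$, and set
\[
X^a(t)=X_i(t),\qquad Y^a(t)=Y(t,y),\qquad\xi(t)=\|X(t)-Y(t)\|_{L^2(\mu)}.
\]
The laws of $X(t)$ and $Y(t)$ under $\mu$ are $\rho_N(t)$ and $\rho_*(t)$. Thus $\eta\le\xi$, and $\xi(0)=\eta_0$. In the notation of Lemma~\ref{lem:stability},
\[
\dot X^a=\frac g{6\pi\gamma}+\mathcal U[X]^a+w_i,\qquad\dot Y^a=\frac g{6\pi\gamma}+\mathcal U[Y]^a.
\]
That lemma applies with $M\ls1$, by \eqref{eq:K} and \eqref{eq:basic}, and gives
\begin{equation}\label{eq:velocity}
\|\dot X-\dot Y\|_{L^2(\mu)}\le\|w\|+C\xi.
\end{equation}
Hence $\xi(t)\le\eta_0+\int_0^t(\|w\|+C\xi)\dd s$. By Gronwall's inequality and \eqref{eq:relax},
\[
\xi(t)\le\Big(\eta_0+\int_0^t\|w\|\dd s\Big)e^{Ct}\le\Big((1+Ct)\eta_0+C\min\{\lambda^{-1},t\}(\zeta_0+t)\Big)e^{Ct}.
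\]
As $1+Ct\le e^{Ct}$, this proves \eqref{main2}. By \eqref{H4} and Proposition~\ref{prop:static}(iii) we have $\zeta_0\ls1$, so that also
\begin{equation}\label{eq:xi}
\xi(t)\ls(\eta_0+\lambda^{-1})e^{Ct},
\end{equation}
which proves \eqref{main1}. Finally, the laws of $(X,\dot X)$ and $(Y,\dot Y)$ are the two phase space measures in \eqref{main4}. By \eqref{eq:velocity}, their distance is at most $\|w\|+C\xi$. In view of \eqref{eq:relax} and \eqref{eq:xi}, this is bounded by the right-hand side of \eqref{main4}.

\step{2}{The fluid velocity.}
We write
\[
u_N-u_*=\Big(u_N-\frac1N\sum_j\Phi(\cdot-X_j)F_j\Big)+\frac1N\sum_j\Phi(\cdot-X_j)(F_j-g)+\Phi g*(\rho_N-\rho_*)
\]
and estimate the three terms in $L^2(Q)$. The first is bounded by $CN^{-1/2}\ls\eta_0$, by \eqref{eq:point} and \eqref{eq:apriori}. Since
\begin{equation}\label{eq:Q}
\sup_y\int_Q\frac{\dd x}{|x-y|^2}\ls1,
\end{equation}
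the triangle inequality bounds the second by $C\|F-\bar g\|$. For the third, \eqref{eq:kernel} and the Cauchy-Schwarz inequality give, for almost every $x$,
\[
\Big|\int\big(\Phi(x-X^a)-\Phi(x-Y^a)\big)g\dd\mu(a)\Big|^2\ls\int\frac{|X^a-Y^a|^2}{|x-X^a|^2}\dd\mu(a)\int\frac{\dd\mu(a)}{|x-Y^a|^2}.
\]
The last factor is bounded by \eqref{eq:basic}. Integrating over $Q$ and using \eqref{eq:Q}, we see that the third term has norm at most $C\xi$. Altogether,
\[
\|u_N-u_*\|_{L^2(Q)}\ls\eta_0+\|F-\bar g\|+\xi.
\]
With \eqref{eq:relax} and \eqref{eq:xi}, this completes the proof of \eqref{main4}.

\step{3}{The buckling argument.}
By \eqref{H2} we have $\omega(0)^2\le\eps_N^2<\eps_N$. In particular $S(X^0)\le K$ and $\dmin(0)\ge4R$ for large $N$, and the supremum $T_*$ of the admissible times is positive. On $[0,T_*)$, estimate \eqref{main1} and Proposition~\ref{prop:dist} give
\[
\omega(t)\le Ce^{Ct}\,\frac{(\eta_0+\lambda^{-1})^{1/(3+2q')}}{N^{1/3}\dmin(0)}\le Ce^{Ct}\eps_N.
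\]
Suppose that $T_*<\infty$. Since $\E\ls1$ and $\dmin\ge4R$ on $[0,T_*)$, the solution extends beyond $T_*$. By continuity and the maximality of $T_*$,
\[
\eps_N=\omega(T_*)^2\le C^2e^{2CT_*}\eps_N^2.
\]
Hence in all cases $T_*\ge c\log(1/\eps_N)-C$, which tends to infinity by \eqref{H2}. \qed

\section{Estimates for the point-force matrix \texorpdfstring{$A$}{A}}\label{sec:static}

This section proves Proposition~\ref{prop:static}. We use three classical facts. The first is Stokes' formula: a uniform surface force of total strength $G$ translates a sphere with velocity $G/(6\pi R)$; see \cite{KK91}. In terms of $\Phi$,
\begin{equation}\label{eq:drag}
\fint_{\partial B_i}\Phi(x-y)\dS(x)=\frac{\Id}{6\pi R}\qquad\text{for }y\in\partial B_i.
\end{equation}
The other two hold on any smooth bounded domain $\Sigma$, and we need them only for $\Sigma=\{1<|x|<2\}$; see \cite[Chapter I, \S\S1--2]{Tem84} or \cite{AG94}. By Ne\v cas' inequality, every $P\in L^2(\Sigma)$ with mean zero satisfies
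\begin{equation}\label{eq:necas}
\|P\|_{L^2(\Sigma)}\ls\|\nabla P\|_{H^{-1}(\Sigma)}.
\end{equation}
By Cattabriga's regularity theorem, every $(v,P)\in H^1_0(\Sigma)\times L^2(\Sigma)$ satisfies
\begin{equation}\label{eq:cattabriga}
\|v\|_{H^2(\Sigma)}+\|\nabla P\|_{L^2(\Sigma)}\ls\|{-\Delta v}+\nabla P\|_{L^2(\Sigma)}+\|\dv v\|_{H^1(\Sigma)}
\end{equation}
whenever the right-hand side is finite. These two estimates bound the traction on a single sphere.

\begin{lem}\label{lem:traction}
Let $u\in H^1(B(0,2R))$ be a rigid motion in $B(0,R)$ and solve the homogeneous Stokes equations in $\{R<|x|<2R\}$. If $\bar p$ is the mean of the pressure over this shell, then
\[
\int_{\partial B(0,R)}|\sigma[u]n+\bar pn|\dS\le CR^{1/2}\|\nabla u\|_{L^2(B(0,2R))}
\]
with a universal constant $C$.
\end{lem}

\begin{proof}
By scaling we may assume $R=1$. Let $v$ be $u$ minus its rigid motion, and let $P=p-\bar p$. Then $(v,P)$ solves the Stokes equations in $\Sigma$, its stress is $\sigma[u]+\bar p\Id$, and $v=0$ on the unit sphere. The gradient of the rigid motion is the constant value of $\nabla u$ in the unit ball. Poincar\'e's inequality and \eqref{eq:necas}, with $\nabla P=\Delta v$, therefore give
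\[
\|v\|_{H^1(\Sigma)}+\|P\|_{L^2(\Sigma)}\ls\|\nabla v\|_{L^2(\Sigma)}\ls\|\nabla u\|_{L^2(B(0,2))}.
\]
Fix $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,3/2)$. Then $\chi v\in H^1_0(\Sigma)$ and
\[
-\Delta(\chi v)+\nabla(\chi P)=P\nabla\chi-2(\nabla\chi\cdot\nabla)v-v\Delta\chi,\qquad\dv(\chi v)=v\cdot\nabla\chi.
\]
By \eqref{eq:cattabriga}, $\|\chi v\|_{H^2(\Sigma)}+\|\chi P\|_{H^1(\Sigma)}\ls\|\nabla u\|_{L^2(B(0,2))}$. The trace theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
By \eqref{eq:CS} and \eqref{H1} we have $R/\dmin\ls N^{-1/2}$. Thus $\dmin\ge4R$ for large $N$, and the balls $B(X_j,2R)$ are disjoint.

\step{1}{The single-layer representation.}
Let $\bar p_j$ be the constant of Lemma~\ref{lem:traction} for the $j$-th sphere, and set
\[
\tau_j=-N(\sigma[u]n+\bar p_jn)\quad\text{on }\partial B_j,\qquad m_j=\int_{\partial B_j}|\tau_j|\dS.
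\]
Then $\int_{\partial B_j}\tau_j\dS=F_j$, and Lemma~\ref{lem:traction} gives
\begin{equation}\label{eq:m}
\|F\|^2\le\|m\|^2\ls NR\sum_j\|\nabla u\|_{L^2(B(X_j,2R))}^2\ls\|\nabla u\|_{L^2}^2.
\end{equation}
A divergence-free field has no flux through $\partial B_j$, so \eqref{eq:weak} can be written as
\begin{equation}\label{eq:weak2}
\int_{\R^3}\nabla u:\nabla\varphi\dd x=\frac1N\sum_j\int_{\partial B_j}\tau_j\cdot\varphi\dS.
\end{equation}
This says that $u$ solves the Stokes equations in the whole space with the surface forces $\tau_j/N$. Consequently
\begin{equation}\label{eq:layer}
u(x)=\frac1N\sum_j\int_{\partial B_j}\Phi(x-y)\tau_j(y)\dS(y).
\end{equation}
The proof of Lemma~\ref{lem:traction} shows that $\tau_j\in H^{1/2}(\partial B_j)\subset L^4(\partial B_j)$. The right-hand side of \eqref{eq:layer} is therefore continuous, and the identity also holds on the spheres.

\step{2}{Moving the tractions to the centres.}
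We average \eqref{eq:layer} over $\partial B_i$. The left-hand side becomes $V_i$, and by \eqref{eq:drag} the term $j=i$ becomes $F_i/(6\pi\gamma)$. Hence
\[
V_i-(AF)_i=\frac1N\sum_{j\ne i}\fint_{\partial B_i}\int_{\partial B_j}\big(\Phi(x-y)-\Phi(X_i-X_j)\big)\tau_j(y)\dS(y)\dS(x).
\]
Here $|x-y|\ge d_{ij}/2$, so by \eqref{eq:kernel} the difference of the kernels is at most $CR/d_{ij}^2$. Using \eqref{eq:CS}, we find
\begin{equation}\label{eq:point1}
|V_i-(AF)_i|\ls\frac R{\dmin}\,\frac1N\sum_{j\ne i}\frac{m_j}{d_{ij}}\ls N^{-1/2}\|m\|.
\end{equation}
For $y\in\partial B_j$, estimate \eqref{eq:kernel} and scaling give
\[
\|\Phi(\cdot-y)-\Phi(\cdot-X_j)\|_{L^2(\R^3)}^2\ls\int_{\R^3}\frac{R^2\dd x}{|x-y|^2|x-X_j|^2}=CR.
\]
By \eqref{eq:layer} and Minkowski's inequality,
\begin{equation}\label{eq:point2}
\Big\|u-\frac1N\sum_j\Phi(\cdot-X_j)F_j\Big\|_{L^2(\R^3)}\ls\frac{R^{1/2}}N\sum_jm_j\ls N^{-1/2}\|m\|.
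\end{equation}

\step{3}{Proof of (i).}
Taking $\varphi=u$ in \eqref{eq:weak2} and using \eqref{eq:m}, we obtain
\[
\|\nabla u\|_{L^2}^2\le\frac1N\sum_j(|V_j|+R|\Omega_j|)m_j\ls\E\|\nabla u\|_{L^2},
\]
so $\|\nabla u\|_{L^2}\ls\E$. For the converse, note that $\|AG\|\ls\|G\|$ for all $G$ by \eqref{eq:CS}. Thus \eqref{eq:point1} and \eqref{eq:m} give $\|V\|\ls\|m\|\ls\|\nabla u\|_{L^2}$. Since $|\nabla u|^2=2|\Omega_j|^2$ in $B_j$, we also have
\[
\frac{8\pi}3\gamma R^2\|\Omega\|^2=\sum_j\int_{B_j}|\nabla u|^2\dd x\le\|\nabla u\|_{L^2}^2.
\]
With \eqref{eq:m}, this proves \eqref{eq:equiv} and $\|m\|\ls\E$. Now \eqref{eq:point} follows from \eqref{eq:point1} and \eqref{eq:point2}.

\step{4}{Proof of (ii) and (iii).}
The upper bound in (ii) was noted in Step 3. For the lower bound, consider flows with $\Omega=0$. For these, \eqref{eq:weak} and \eqref{eq:equiv} give $\langle F,V\rangle=\|\nabla u\|_{L^2}^2\gs\|V\|^2$. The linear map $V\mapsto F$ on $(\R^3)^N$ is thus injective, and hence onto. Given $G$, choose $V$ with $F=G$. By (i), for large $N$,
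\[
\langle G,AG\rangle=\langle F,V\rangle-\langle F,V-AF\rangle\ge(1-CN^{-1/2})\|\nabla u\|_{L^2}^2\gs\|G\|^2.
\]

Finally, the flow $v$ in \eqref{eq:inertialess} has $F=\bar g$ and exerts no torques. By \eqref{eq:weak} and \eqref{eq:equiv},
\[
\|\nabla v\|_{L^2}^2=\langle\bar g,\tilde V\rangle\le\|\tilde V\|\ls\|\nabla v\|_{L^2}.
\]
Hence $\|\nabla v\|_{L^2}\ls1$, and (iii) follows by applying (i) to $v$.
\end{proof}

\section{Control of the particle distances}\label{sec:dist}

It remains to prove Proposition~\ref{prop:dist}. We write $\kappa=6\pi\gamma\lambda\sim\lambda$ for the relaxation rate of an isolated particle. The first step below follows \cite[Lemma 3.5]{HS25a}.

\begin{proof}[Proof of Proposition~\ref{prop:dist}]
The ambient velocity seen by particle $i$ is
\[
U_i:=V_i-\frac{F_i}{6\pi\gamma}=\frac1N\sum_j\Phi(X_i-X_j)F_j+r_i.
\]
In terms of $U$, equation \eqref{eq:newton} becomes
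\begin{equation}\label{eq:damped}
\dot V_i=\lambda g+\kappa(U_i-V_i).
\end{equation}

\step{1}{The individual forces.}
By \eqref{eq:CS} and \eqref{eq:apriori} we have $|U|_\infty\ls1$. Integrating \eqref{eq:damped} gives $|V_i(t)|\le|V_i^0|e^{-\kappa t}+C$. Since $F_i=6\pi\gamma(V_i-U_i)$, assumption \eqref{H4} yields
\begin{equation}\label{eq:Finfty}
|F(t)|_\infty\ls1+\lambda e^{-\kappa t}.
\end{equation}

\step{2}{The Lipschitz constant of the ambient velocity.}
Let
\[
L(t)=\max_{i\ne k}\frac{|U_i-U_k|}{d_{ik}}.
\]
By \eqref{eq:apriori} and \eqref{eq:CS} we have $|r_i-r_k|\ls N^{-1/2}\ls d_{ik}$. We apply \eqref{eq:kernel2} to the remaining terms of $U_i-U_k$, including those with $j\in\{i,k\}$, and get
\[
L\ls1+\max_i\frac1N\sum_{j\ne i}\frac{|F_j|}{d_{ij}^2}.
\]
Let $\delta\in(0,1]$. The terms with $d_{ij}>\delta$ contribute at most $\delta^{-2}\|F\|\ls\delta^{-2}$. For the others we use \eqref{eq:sums}, \eqref{eq:admissible} and \eqref{eq:Finfty}. The result is
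\[
L(t)\ls\delta^{-2}+\big(\delta^{1-3/q}+\eps_N\big)\big(1+\lambda e^{-\kappa t}\big).
\]
The choice $\delta=1$ gives $L(t)\ls1+\lambda e^{-\kappa t}$. The choice $\delta=\lambda^{-1/4}$ gives
\[
L/\lambda\ls\lambda^{-1/2}+\lambda^{-(1-3/q)/4}+\eps_N,
\]
and the right-hand side tends to zero by \eqref{H2}. For large $N$ and all $t\in[0,T]$ we conclude that
\begin{equation}\label{eq:L}
\int_0^tL\dd s\ls1+t,\qquad L(t)\le\frac\kappa4.
\end{equation}

\step{3}{A Riccati inequality.}
Fix $i\ne k$ and let $z=X_i-X_k$, which does not vanish on $[0,T]$. By \eqref{eq:damped},
\begin{equation}\label{eq:z}
|\ddot z+\kappa\dot z|\le\kappa L|z|.
\end{equation}
The function $h=|\dot z|/|z|$ is Lipschitz on $[0,T]$, and \eqref{H3} says precisely that $h(0)\le\kappa/2$. Almost everywhere we have $\ddt|\dot z|\le\kappa L|z|-\kappa|\dot z|$ and $\ddt|z|\ge-|\dot z|$. Therefore
\begin{equation}\label{eq:riccati}
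\dot h\le\kappa L-\kappa h+h^2.
\end{equation}
Since $L\le\kappa/4$, the right-hand side is at most $(h-\kappa/2)^2$. The bounded function $y=(h-\kappa/2)_+$ thus satisfies $\dot y\le y^2$ and $y(0)=0$, so it vanishes by Gronwall's inequality. Hence $h\le\kappa/2$ on $[0,T]$, and \eqref{eq:riccati} improves to $\dot h\le\kappa L-\kappa h/2$. We integrate this and use $h(t)\ge0$ and \eqref{eq:L}:
\[
\Big|\log\frac{|z(t)|}{|z(0)|}\Big|\le\int_0^th\dd s\le\frac{2h(0)}\kappa+2\int_0^tL\dd s\ls1+t.
\]
This is \eqref{main3}.
\end{proof}

\begin{rem}
The first bound in \eqref{eq:L} would not suffice in Step 3. The function $z(t)=\cos(\pi(1-e^{-\kappa t}))$ has $\dot z(0)=0$ and satisfies \eqref{eq:z} with $L=\pi^2\kappa e^{-2\kappa t}$, so that $\int_0^\infty L\dd s=\pi^2/2$. Yet it vanishes at $t=\kappa^{-1}\log2$. This is why we localized the sum in \eqref{eq:sums}. It is also why we do not pass through an inequality of the form $\dmin(t)\ge\frac12\dmin(0)-\int_0^tL\dmin\dd s$, as the arXiv version of \cite{HS25a} does: by itself, such an inequality does not keep $\dmin$ positive.
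\end{rem}

\end{document}
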